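\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\const}{\mathit{const}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Coupling Proof of the Quantitative Central Limit Theorem\\
for Spherical Functional Autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the quantitative central limit theorem
of Caponera and Marinucci for the estimated kernels of a spherical
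autoregression. The approximating Gaussian vector is constructed explicitly
from the innovations, and its distance from the leading term of the estimator is
bounded by a variance computation at a single time. No Stein--Malliavin bounds,
cumulants or Wishart moments are needed. The argument also replaces the
logarithm in the original rate by its square root, and it covers the endpoints
of the interval.
\end{abstract}

\noindent\emph{MSC:} Primary 62M15; secondary 60F05, 60G15, 62M40.

\noindent\emph{Keywords:} Spherical Functional Autoregressions, Quantitative
Central Limit Theorem, Wasserstein Distance, Martingale Coupling.

\section{Introduction}

Time series of random fields on the sphere arise whenever a global quantity,
such as the surface temperature of the Earth, is recorded repeatedly. Their
study draws on the spectral theory of isotropic fields, see \cite{MP}, and on
the theory of linear processes in Hilbert spaces, see \cite{Bosq}. Caponera and
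Marinucci \cite{CM} combined the two in the spherical autoregressive model
$SPHAR(p)$, and they proposed to estimate its kernels by least squares on a
growing number $L_N$ of multipoles, $N$ being the sample size. Penalized and
parametric estimators were later studied in \cite{CDV,CD}.

The main result of \cite{CM} is a central limit theorem for the estimated
kernels, with a rate in Wasserstein distance. Its proof, the only one of which
we are aware, splits the error into a leading term, a remainder and a bias. The
leading term is treated by the multivariate fourth moment theorem (see
\cite{NP}), a diagram computation of cumulants, and a comparison inequality for
Gaussian laws. The remainder is treated by a reduction to Wishart matrices and
an exact formula for the fourth moment of the trace of their inverse.

The aim of this note is to prove the same theorem without these tools. We keep
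the three-term decomposition of \cite{CM}. Our starting point is that the
leading term is a martingale in time whose increments are \emph{exactly}
Gaussian given the past. The conditional covariance of one increment is a sum of
$(L_N+1)^2$ independent matrices, one for each spherical harmonic, and so it is
close to the identity before any averaging in time. Standardizing the increments
one by one produces independent standard Gaussian vectors, and their normalized
sum is the required approximation. For the remainder, it is enough to
diagonalize one Gaussian quadratic form.

Both devices have precedents. The coupling is a discrete-time version of the one
used by Eldan, Mikulincer and Zhai \cite[Section 2.1]{EMZ} for sums of
independent vectors. They must first embed the summands in Brownian martingales,
whereas here the model supplies the martingale. (Wasserstein bounds for general
martingales are much harder, see \cite{FKS} and the references therein.) We
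bound an inverse determinant by writing it as a Gaussian integral, a device
known from the study of Malliavin matrices, see \cite{BGJ}. Moments of least
squares estimators in a single autoregression are studied in \cite{BP}, and
Laplace transforms are used to bound sample covariance matrices from below in
\cite{Ziemann}. We do not use any result of these works. We quote only two
classical formulae for Legendre polynomials and the textbook description of a
scalar autoregression.

The note is organized as follows. Section \ref{sec:background} fixes the
notation, and Section \ref{sec:model} describes the model. The theorem is stated
in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Three auxiliary
lemmas are proved in the Appendix.

\section{Background and Notation}\label{sec:background}

\subsection{Spherical Harmonics and Legendre Polynomials}

Let $\{Y_{\ell,m}:\ \ell\ge0,\ |m|\le\ell\}$ be the real orthonormal basis of
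spherical harmonics in $L^2(\Sph)$, and let $P_\ell$ be the Legendre
polynomials, so that $P_0=1$ and $|P_\ell(\pm1)|=1$. The harmonic coefficients
of a centred isotropic Gaussian field are independent, with variances that
depend only on $\ell$. If
\begin{equation}\label{eq:kernel}
k(z)=\sum_{\ell=0}^\infty\phi_\ell\,\frac{2\ell+1}{4\pi}P_\ell(z),
\end{equation}
then the integral operator with kernel $k(\langle x,y\rangle)$ maps $Y_{\ell,m}$
to $\phi_\ell Y_{\ell,m}$. We refer to \cite{MP} for this setting.

We shall need Laplace's formula \cite[Theorem 8.21.2]{Szego}: for fixed
$\theta\in(0,\pi)$, as $\ell\to\infty$,
\begin{equation}\label{eq:laplace}
P_\ell(\cos\theta)=\sqrt{\frac{2}{\pi\ell\sin\theta}}\,\cos\psi_\ell
+\mathcal{O}(\ell^{-3/2}),
\qquad \psi_\ell:=\Big(\ell+\frac12\Big)\theta-\frac\pi4 .
\end{equation}
We shall also need the Christoffel--Darboux identity
\cite[Theorem 3.2.2]{Szego}: for $z\ne w$,
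\begin{equation}\label{eq:cd}
\sum_{\ell=0}^L(2\ell+1)P_\ell(z)P_\ell(w)
=(L+1)\,\frac{P_{L+1}(z)P_L(w)-P_L(z)P_{L+1}(w)}{z-w}.
\end{equation}

\subsection{Norms and Wasserstein Distance}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the Hilbert--Schmidt
norm of a matrix. Thus $\|AB\|\le\|A\|\|B\|$, and $\|A\otimes B\|=\|A\|\|B\|$
for the Kronecker product. A prime denotes transposition. For a random vector or
matrix, $\|Y\|_s:=(\Ex\|Y\|^s)^{1/s}$. The Wasserstein distance $d_W(X,Y)$ is
the supremum of $|\Ex F(X)-\Ex F(Y)|$ over $1$-Lipschitz functions $F$. The only
property we use is that
\begin{equation}\label{eq:dw}
d_W(X,Y)\le\Ex\|X-Y\|
\end{equation}
whenever $X$ and $Y$ are defined on the same probability space.

\section{Spherical Autoregressions}\label{sec:model}

The model and the three conditions below are those of \cite{CM}. Let
$\{Z_t,\ t\in\mathbb{Z}\}$ be independent copies of a centred isotropic Gaussian
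field on $\Sph$, whose coefficients at multipole $\ell$ have variance
$C_{\ell;Z}$.

\begin{definition}
A centred Gaussian field $\{T_t(x)\}$, isotropic in $x\in\Sph$ and stationary in
$t\in\mathbb{Z}$, is a $SPHAR(p)$ process if
\[
T_t=\Phi_1T_{t-1}+\dots+\Phi_pT_{t-p}+Z_t ,
\]
where $\Phi_j$ is the integral operator with a kernel $k_j$ of the form
\eqref{eq:kernel}, with coefficients $\phi_{\ell;j}$.
\end{definition}

We put $k:=(k_1,\dots,k_p)'$ and
$\bphi_\ell:=(\phi_{\ell;1},\dots,\phi_{\ell;p})'$.

\begin{condition}[Stationarity]\label{c:stat}
For some $\delta>0$, none of the polynomials
$\phi_\ell(\zeta):=1-\sum_{j=1}^p\phi_{\ell;j}\zeta^j$, $\ell\ge0$, vanishes in
the disc $|\zeta|\le1+\delta$.
\end{condition}

\begin{condition}[Identifiability]\label{c:id}
$C_{\ell;Z}>0$ for every $\ell\ge0$.
\end{condition}

\begin{condition}[Smoothness, in the strong sense]\label{c:smooth}
For some $\gamma>0$ and $\beta_*>2$, we have
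$|\phi_{\ell;j}|\le\gamma\ell^{-\beta_*}$ for all $\ell\ge1$ and $j=1,\dots,p$.
\end{condition}

Let $\xi_{\ell,m}(t)$ and $\varepsilon_{\ell,m}(t)$ be the harmonic coefficients
of $T_t$ and $Z_t$, both divided by $\sqrt{C_{\ell;Z}}$. The
$\varepsilon_{\ell,m}(t)$ are independent standard Gaussian variables, and
\begin{equation}\label{eq:ar}
\xi_{\ell,m}(t)=\bphi_\ell'X_{\ell,m}(t)+\varepsilon_{\ell,m}(t),
\qquad
X_{\ell,m}(t):=\big(\xi_{\ell,m}(t-1),\dots,\xi_{\ell,m}(t-p)\big)'.
\end{equation}
By Condition \ref{c:stat}, each of these scalar autoregressions is causal, with
spectral density $(2\pi)^{-1}|\phi_\ell(e^{i\lambda})|^{-2}$; see
\cite[Theorems 3.1.1 and 4.4.2]{BD}. In other words, $\xi_{\ell,m}(t)$ is a
linear function of $\{\varepsilon_{\ell,m}(s),\ s\le t\}$, and for finitely many
real numbers $y_t$,
\begin{equation}\label{eq:spectral}
\Var\Big(\sum_ty_t\,\xi_{\ell,m}(t)\Big)
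=\frac1{2\pi}\int_{-\pi}^{\pi}\Big|\sum_ty_te^{i\lambda t}\Big|^2
f_\ell(\lambda)\,d\lambda,
\qquad f_\ell(\lambda):=|\phi_\ell(e^{i\lambda})|^{-2}.
\end{equation}
In particular, series with different indices $(\ell,m)$ are independent. We
denote by $\Sigma_\ell$ the covariance matrix of $X_{\ell,m}(t)$, which depends
on neither $m$ nor $t$.

\section{Main Result}\label{sec:main}

Suppose that $T_1,\dots,T_{N+p}$ are observed. From now on, sums over $t$ run
from $p+1$ to $N+p$, and sums over $m$ from $-\ell$ to $\ell$. The estimator
$\widehat k_N$ minimizes
\[
\sum_t\Big\|T_t-\sum_{j=1}^p\Phi_jT_{t-j}\Big\|_{L^2(\Sph)}^2
\]
over all $p$-tuples of kernels which are polynomials of degree at most $L_N$.
Fix distinct points $z_1,\dots,z_r\in[-1,1]$, and let $K_N\in\R^{rp}$ be
obtained by stacking the vectors
\[
\sqrt{\frac{N}{L_N(z_i)}}\,\big(\widehat k_N(z_i)-k(z_i)\big),\quad i=1,\dots,r,
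\qquad\text{where}\quad
L_N(z):=\sum_{\ell=0}^{L_N}\frac{2\ell+1}{16\pi^2}P_\ell^2(z).
\]
Let $G$ be a standard Gaussian vector in $\R^{rp}$. The symbol $\const$ stands
for a positive constant that depends at most on $p,\delta,\gamma,\beta_*$ and
$z_1,\dots,z_r$; its value need not be the same at each occurrence.

\begin{theorem}[Quantitative Central Limit Theorem]\label{thm:main}
Assume Conditions \ref{c:stat}, \ref{c:id} and \ref{c:smooth}. There is
$N_0=N_0(p,\delta)$ such that, for all $N\ge N_0$ and $L_N\ge2$,
\begin{equation}\label{eq:main}
d_W(G,K_N)\le\const\left(\frac1{\sqrt N}+\sqrt N\,L_N^{1-\beta_*}
+\frac{\sqrt{\log L_N}}{L_N}\right).
\end{equation}
In particular, if $L_N/N^d$ stays between two positive constants, with
$d>\frac1{2\beta_*-2}$, then
\[
d_W(G,K_N)=\mathcal{O}\Big(N^{-1/2}+N^{1/2+d(1-\beta_*)}
+N^{-d}\sqrt{\log N}\Big).
\]
\end{theorem}

\begin{remark}
The theorem in \cite[Section 4]{CM} is the last assertion, for points in the
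open interval $(-1,1)$ and with $\log N$ in place of $\sqrt{\log N}$.
\end{remark}

\section{Proof of the Main Result}\label{sec:proof}

Write $L=L_N$ and $n_\ell:=N(2\ell+1)$. By Parseval's identity, the least
squares problem splits into one regression \eqref{eq:ar} for each $\ell\le L$.
The coefficients $\widehat\bphi_\ell$ of $\widehat k_N$ therefore satisfy
\[
\widehat\bphi_\ell-\bphi_\ell=A_\ell^{-1}B_\ell,\qquad
A_\ell:=\frac1{n_\ell}\sum_{t,m}X_{\ell,m}(t)X_{\ell,m}(t)',\qquad
B_\ell:=\frac1{n_\ell}\sum_{t,m}X_{\ell,m}(t)\varepsilon_{\ell,m}(t).
\]
Lemma \ref{lem:moments} shows that $A_\ell$ is almost surely invertible for
$N\ge N_0$. For $\ell\ge0$, we also introduce the weights
\[
u_\ell(z):=\frac{P_\ell(z)}{4\pi\sqrt{L_N(z)}},\qquad
u_\ell:=\big(u_\ell(z_1),\dots,u_\ell(z_r)\big)'.
\]

\begin{proof}[Proof (Theorem \ref{thm:main})]
Since
$A_\ell^{-1}=\Sigma_\ell^{-1}+A_\ell^{-1}(\Sigma_\ell-A_\ell)\Sigma_\ell^{-1}$,
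we have $K_N=U_N+R_N-\Delta_N$, where
\begin{align*}
U_N&:=\sqrt N\sum_{\ell\le L}(2\ell+1)\,u_\ell\otimes\Sigma_\ell^{-1}B_\ell,\\
R_N&:=\sqrt N\sum_{\ell\le L}(2\ell+1)\,u_\ell\otimes
A_\ell^{-1}(\Sigma_\ell-A_\ell)\Sigma_\ell^{-1}B_\ell,\\
\Delta_N&:=\sqrt N\sum_{\ell>L}(2\ell+1)\,u_\ell\otimes\bphi_\ell .
\end{align*}

\emph{The coupling.} Grouping the terms of $U_N$ by time gives
\[
U_N=\frac1{\sqrt N}\sum_tD_t,\qquad
D_t:=\sum_{\ell\le L}\sum_mh_{\ell,m}(t)\,\varepsilon_{\ell,m}(t),\qquad
h_{\ell,m}(t):=u_\ell\otimes\Sigma_\ell^{-1}X_{\ell,m}(t).
\]
Let $\eta_t$ be independent standard Gaussian vectors in $\R^{rp}$, independent
of the field; they are needed only in case a covariance matrix is singular. Let
$\F_t$ be generated by all $\varepsilon_{\ell,m}(s)$ and $\eta_s$ with $s\le t$.
The vectors $h_{\ell,m}(t)$ are $\F_{t-1}$-measurable. Hence, given $\F_{t-1}$,
the vector $D_t$ is centred Gaussian with covariance
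\[
Q_t:=\sum_{\ell\le L}\sum_mh_{\ell,m}(t)h_{\ell,m}(t)'.
\]
Let $\Pi_t$ be the orthogonal projection onto the kernel of $Q_t$, and set
\[
g_t:=(Q_t+\Pi_t)^{-1/2}(D_t+\Pi_t\eta_t),\qquad
G_N:=\frac1{\sqrt N}\sum_tg_t .
\]
Each $g_t$ is $\F_t$-measurable, and it is standard Gaussian given $\F_{t-1}$.
So the $g_t$ are independent, and $G_N$ has exactly the law of $G$. Moreover
$D_t=Q_t^{1/2}g_t$, because $D_t$ lies in the range of $Q_t$. The martingale
differences $D_t-g_t=(Q_t^{1/2}-I_{rp})g_t$ are orthogonal, and
$|\sqrt x-1|\le|x-1|$ for each eigenvalue $x\ge0$ of $Q_t$. Therefore
\begin{equation}\label{eq:coupling}
\Ex\|U_N-G_N\|^2=\frac1N\sum_t\Ex\|Q_t^{1/2}-I_{rp}\|^2
\le\frac1N\sum_t\Ex\|Q_t-I_{rp}\|^2 .
\end{equation}

\emph{The covariance of one increment.} We have
$\Ex Q_t=\sum_{\ell\le L}(2\ell+1)\,u_\ell u_\ell'\otimes\Sigma_\ell^{-1}$.
Lemmas \ref{lem:sigma} and \ref{lem:weights}, together with
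$\sum_\ell\|\bphi_\ell\|\le\const$, give
\[
\|\Ex Q_t-I_{rp}\|
\le\sqrt p\,\Big\|\sum_{\ell\le L}(2\ell+1)u_\ell u_\ell'-I_r\Big\|
+\sum_{\ell\le L}(2\ell+1)\|u_\ell\|^2\|\Sigma_\ell^{-1}-I_p\|
\le\frac{\const}{L}.
\]
The summands of $Q_t$ are independent, and $\Sigma_\ell^{-1}X_{\ell,m}(t)$ is
centred Gaussian with covariance $\Sigma_\ell^{-1}$. By the same two lemmas,
\[
\Ex\|Q_t-\Ex Q_t\|^2\le\sum_{\ell\le L}\sum_m\Ex\|h_{\ell,m}(t)\|^4
\le\const\sum_{\ell\le L}(2\ell+1)\|u_\ell\|^4
\le\frac{\const}{L^2}\sum_{\ell\le L}\frac1{2\ell+1}.
\]
Inserting both estimates in \eqref{eq:coupling}, we obtain
\begin{equation}\label{eq:U}
\Ex\|U_N-G_N\|\le\const\,\frac{\sqrt{\log L}}{L}.
\end{equation}

\emph{The remainder and the bias.} The summands of $B_\ell$ are orthogonal, so
$\|B_\ell\|_2^2=\tr(\Sigma_\ell)/n_\ell$. By H\"older's inequality and Lemmas
\ref{lem:sigma}--\ref{lem:weights},
\begin{equation}\label{eq:R}
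\begin{split}
\Ex\|R_N\|&\le\const\sqrt N\sum_{\ell\le L}(2\ell+1)\|u_\ell\|\,
\|A_\ell^{-1}\|_4\|A_\ell-\Sigma_\ell\|_4\|B_\ell\|_2\\
&\le\frac{\const}{\sqrt N}\sum_{\ell\le L}\|u_\ell\|\le\frac{\const}{\sqrt N}.
\end{split}
\end{equation}
By Lemma \ref{lem:weights} and Condition \ref{c:smooth},
\begin{equation}\label{eq:bias}
\|\Delta_N\|\le\const\,\frac{\sqrt N}{L}\sum_{\ell>L}\ell^{1-\beta_*}
\le\const\sqrt N\,L^{1-\beta_*}.
\end{equation}
The sum of \eqref{eq:U}, \eqref{eq:R} and \eqref{eq:bias} bounds
$\Ex\|K_N-G_N\|$, and \eqref{eq:main} follows from \eqref{eq:dw}.
\end{proof}

\section*{Appendix}

The three lemmas below are counterparts of estimates in the supplement of
\cite{CM}, and we prove them from scratch. The first concerns the covariance of
the regressors.

\begin{lemma}\label{lem:sigma}
Let $c_0:=4^{-p}$ and $c_1:=(1+1/\delta)^{2p}$. For every $\ell\ge0$, the values
of $f_\ell$ and the eigenvalues of $\Sigma_\ell$ lie in $[c_0,c_1]$, and
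$\|\Sigma_\ell^{-1}-I_p\|\le\const\,\|\bphi_\ell\|\le\const$.
\end{lemma}

The second controls the sample covariance, uniformly over the multipoles.

\begin{lemma}\label{lem:moments}
There is $N_0=N_0(p,\delta)$ such that, for all $N\ge N_0$ and $\ell\ge0$, the
matrix $A_\ell$ is almost surely invertible and
\[
\|A_\ell-\Sigma_\ell\|_4\le\frac{\const}{\sqrt{n_\ell}},\qquad
\|A_\ell^{-1}\|_4\le\const .
\]
\end{lemma}

The third contains all that is needed about the weights.

\begin{lemma}\label{lem:weights}
We have $\|u_\ell\|^2\le\const/\big(L(2\ell+1)\big)$ for $\ell\le L$, and
$\|u_\ell\|\le\const/L$ for $\ell\ge L$. Moreover,
\[
\Big\|\sum_{\ell\le L}(2\ell+1)u_\ell u_\ell'-I_r\Big\|\le\frac{\const}{L}.
\]
\end{lemma}

\begin{proof}[Proof (Lemma \ref{lem:sigma})]
By Condition \ref{c:stat}, $\phi_\ell(\zeta)=\prod_{j=1}^p(1-\alpha_j\zeta)$
with $|\alpha_j|\le1/(1+\delta)$. Hence $c_0\le f_\ell\le c_1$ and
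$\|\bphi_\ell\|\le\const$. Also,
\[
|f_\ell(\lambda)-1|=f_\ell(\lambda)\,\big|1-|\phi_\ell(e^{i\lambda})|^2\big|
\le\const\,|1-\phi_\ell(e^{i\lambda})|\le\const\,\|\bphi_\ell\|.
\]
By \eqref{eq:spectral}, the eigenvalues of $\Sigma_\ell$ lie between the minimum
and the maximum of $f_\ell$. The claims on $\Sigma_\ell$ follow.
\end{proof}

\begin{proof}[Proof (Lemma \ref{lem:moments})]
Write $A=A_\ell$ and $n=n_\ell$, and fix a unit vector $v\in\R^p$. Let
$\mu_1,\dots,\mu_n$ be the eigenvalues of the covariance matrix of the Gaussian
vector $(v'X_{\ell,m}(t))_{t,m}$. Their average is $v'\Sigma_\ell v\ge c_0$.
They lie in $[0,b]$, with $b:=pc_1$. Indeed, the matrix is block diagonal in
$m$, and for $y\in\R^N$ the Cauchy--Schwarz inequality and \eqref{eq:spectral}
give
\[
\Var\Big(\sum_ty_t\,v'X_{\ell,m}(t)\Big)
\le\sum_{j=1}^p\Var\Big(\sum_ty_t\,\xi_{\ell,m}(t-j)\Big)\le b\|y\|^2 .
\]
Diagonalizing this matrix, we find
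\begin{equation}\label{eq:chi}
v'Av\overset{d}{=}\frac1n\sum_{i=1}^n\mu_i\chi_i^2,
\end{equation}
with independent standard Gaussian variables $\chi_i$. Thus
$v'(A-\Sigma_\ell)v$ is distributed as an average of $n$ independent centred
variables with bounded fourth moments, and its fourth moment is at most
$\const/n^2$. The first bound follows by polarization.

For the second bound, put $\kappa:=c_0/(2b)$ and fix an integer $N_0>8p/\kappa$.
Recall that $1+\tau x\ge(1+x)^\tau$ for $x\ge0$ and $\tau\in[0,1]$, and that
$(1+x/n)^n$ is nondecreasing in $n$. Taking $\tau=\mu_i/b$, we deduce from
\eqref{eq:chi} that, for $s\ge0$ and $n\ge N_0$,
\[
\Ex e^{-s\,v'Av}=\prod_{i=1}^n\Big(1+\frac{2s\mu_i}{n}\Big)^{-1/2}
\le\Big(1+\frac{2sb}{n}\Big)^{-\kappa n}
\le\Big(1+\frac{2sb}{N_0}\Big)^{-\kappa N_0}.
\]
Now $(\det A)^{-1/2}=\int_{\R^p}e^{-\pi w'Aw}\,dw$, both sides being infinite if
$A$ is singular. By Minkowski's integral inequality,
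\[
\big\|(\det A)^{-1/2}\big\|_{16}
\le\int_{\R^p}\big(\Ex e^{-16\pi w'Aw}\big)^{1/16}dw
\le\int_{\R^p}\Big(1+\frac{32\pi b\|w\|^2}{N_0}\Big)^{-\kappa N_0/16}dw .
\]
The last integral depends only on $p$ and $\delta$, and it is finite because
$\kappa N_0/8>p$. So $A$ is almost surely invertible and
$\|1/\det A\|_8\le\const$. Finally,
$\|A^{-1}\|\le\sqrt p\,(\tr A)^{p-1}/\det A$. Since $\tr A$ is an average of the
variables $\|X_{\ell,m}(t)\|^2$, Lemma \ref{lem:sigma} gives
$\|(\tr A)^{p-1}\|_8\le\const$, and the Cauchy--Schwarz inequality completes the
proof.
\end{proof}

\begin{proof}[Proof (Lemma \ref{lem:weights})]
We check the first two bounds coordinate by coordinate. If $z=\pm1$, they hold
because $|u_\ell(z)|=1/(L+1)$ for all $\ell$. If $z=\cos\theta$ with
$0<\theta<\pi$, then \eqref{eq:laplace} gives
\[
(2\ell+1)P_\ell^2(z)=\frac{4}{\pi\sin\theta}\cos^2\psi_\ell
+\mathcal{O}(\ell^{-1}).
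\]
This sequence is bounded. The sum of two consecutive terms is eventually bounded
away from zero, since
\[
\cos^2\psi+\cos^2(\psi+\theta)=1+\cos\theta\cos(2\psi+\theta)\ge1-|z| .
\]
As $P_0=1$, it follows that $L_N(z)\ge\const\cdot L$. Hence
$u_\ell^2(z)\le\const/\big(L(2\ell+1)\big)$ for all $\ell\ge0$, which implies
both bounds.

The diagonal entries of $\sum_{\ell\le L}(2\ell+1)u_\ell u_\ell'$ equal $1$, by
the definition of $L_N(z)$. By \eqref{eq:cd}, the entry $(i,j)$ with $i\ne j$
equals
\[
(L+1)\,\frac{u_{L+1}(z_i)u_L(z_j)-u_L(z_i)u_{L+1}(z_j)}{z_i-z_j},
\]
whose absolute value is at most $\const/L$ by the second bound.
\end{proof}

\begin{remark}
Lemma \ref{lem:moments} also repairs a step in the arXiv version of \cite{CM}.
The Wishart reduction there writes the $N\times p$ design matrix of one series
as an invertible deterministic matrix times a matrix with independent
nondegenerate Gaussian rows. For $N,p\ge2$ this is not possible: the design
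matrix has only $N+p-1$ distinct entries, so it has no density on
$\R^{N\times p}$. The proof above uses only the scalar forms $v'A_\ell v$, and
it applies to every $p$.
\end{remark}

\end{document}
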